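# Substitute Valuations: The Cost of Generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scheme for generating substitute valuations on $K$ goods should produce only substitute valuations, and should be able to produce any of them. It is shown that no such scheme can do much better than building the whole table of values, even when few values are wanted. If valuations are presented by lists of bits, however long, then valuing one bundle can require reading $2^{(1-\epsilon)K}$ bits. If values are produced on demand by a randomized algorithm with memory, then answering $2^{\epsilon K}$ queries can require time $2^{(1-\epsilon)K}$. Both bounds are unconditional, and their exponent is the best possible. In addition, deciding whether observed values or demands are consistent with a substitute valuation is NEXP-complete. The three results follow from one structural fact: by fixing a small number of values, a substitute valuation can be forced to store an array of $2^{(1-\epsilon)K}$ bits obeying arbitrary prescribed checks along its lines.

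## 1 Introduction

A buyer has a substitute valuation if raising the prices of some goods never forces the buyer to drop a good whose price is unchanged. The condition, due to Kelso and Crawford [14], guarantees that market clearing prices exist and that an ascending auction can find them. A valuation on $K$ goods is a table of $2^K$ numbers. The condition tells which tables are allowed, but not how to make one.

Hajek [12] studied how to make one. He gave a Monte Carlo algorithm that fills in the entire table. He also asked whether there is a *presentation algorithm*, in the spirit of [6], that computes the value of any bundle quickly from a list of parameters and covers all substitute valuations. Feeding it a random list would give a fast generator. His *speckled valuations* show that, for a broad class of algorithms, the list must have at least $2^{(1-\epsilon)K}$ entries.

Later work has found further obstacles. Balcan and Harvey [1] showed that short descriptions do not exist even when a multiplicative error of nearly $K^{1/3}$ is allowed. Pendavingh [19] determined the order of magnitude of the dimension for the closely related valuated matroids. Several specific proposals for constructing all substitute valuations have been refuted [2,13,18,24].

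These results leave the generation problem open, because a long list is not itself an obstacle to simulation. An auction asks a buyer for only a few values, and the entries of a random list can be drawn when they are first needed. The speckled valuations illustrate the point. They have exponentially many parameters, yet the value of a bundle depends on at most $K+2$ of them. Counting parameters therefore cannot exclude a fast generator that covers every substitute valuation.

This paper excludes such a generator and determines the exponent of the cost of generation. It makes four contributions.

First, Sections 3 and 4 give an embedding result, Proposition 7. Consider a multidimensional array of bits in which every axis-parallel line must pass a prescribed test. A short list of bundles and values is constructed such that the substitute valuations having those values encode exactly the arrays that pass. The construction can be made so economical that an array of $2^{n}$ bits uses only $(1+\epsilon)n$ goods.

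Second, Section 5 shows that any presentation of the substitute valuations by lists of bits must sometimes read $2^{(1-\epsilon)K}$ bits to value a single bundle. No limit is placed on the length of the list or on the computation performed.

Third, Section 6 shows that deciding whether a list of values, or of demands at given prices, is consistent with a substitute valuation is NEXP-complete. The analogous question for submodular functions was raised in [23] and studied in [5], where its complexity is left unresolved. That question is not addressed here.

Fourth, Section 6 treats generators that answer value queries on demand and remember their earlier answers, as in [9]. Such a generator needs time $2^{(1-\epsilon)K}$ to answer $2^{\epsilon K}$ queries.

To our knowledge, no superpolynomial lower bound was known for any of the last three problems. The bounds for presentations and generators hold even if only the matroid rank functions need to be covered. They therefore apply to the generation of matroids as well.

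Several tools come from earlier work. Placing independent data on the words of a constant weight code is the idea behind speckled valuations. The new step is to tie the data together while using almost no additional goods. The rank formula of Section 3 is a variant of the description of a matroid by its cyclic flats [8]. Local generation of a set of strings is studied in [4], and the use of good codes and isoperimetry against local samplers appears in [15]. The encoding of computations in Section 6 combines standard techniques from [3,7,11].

## 2 Notation and background

The notation follows [12]. The goods form a set $\mathcal K$ of size $K$, and $Aij$ stands for $A\cup\{i,j\}$. A valuation is a real function $v$ on bundles with $v(\emptyset)=0$. Its demand at prices $p$ is $D(p)=\arg\max_A \{v(A)-p\cdot A\}$. Let $\mathcal S_K$ be the set of nondecreasing substitute valuations. Logarithms have base two, and $[Q]=\{1,\ldots,Q\}$.

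**Proposition 1** ([20]; see also [12])**.** *A nondecreasing valuation $v$ is in $\mathcal S_K$ if and only if it is submodular and, for every bundle $A$ and distinct goods $i,j,k\notin A$,*
$$v(Aij)+v(Ak)\le\max\{v(Aik)+v(Aj),\ v(Ajk)+v(Ai)\}.\tag{S3}$$

Let $\mathcal M_K$ be the set of matroid rank functions. These are the integer valued, nondecreasing, submodular valuations that give each single good value at most one. It is well known that $\mathcal M_K\subset\mathcal S_K$ [17].

A *record* is a finite list of bundles with rational values. A valuation *fits* the record if it takes those values. The following lemma allows us to pass from a real valued substitute valuation to an integer valued one.

**Lemma 2.** *Suppose $v\in\mathcal S_K$ and $v(k)\le1$ for every good $k$. The bundles $I$ with $v(I)=|I|$ are the independent sets of a matroid. Its rank function $r_v$ has these properties:*

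(a) *$r_v(A)$ can be computed from at most $K$ values of $v$.*

(b) *If $I\subset A$ and $v(I)=v(A)=|I|$, then $r_v(A)=|I|$.*

(c) *If $v\in\mathcal M_K$, then $r_v=v$.*

**Proof.** By submodularity, adding a good increases $v$ by at most one. So $v(A)\le|A|$ for all $A$, and the family in question is closed under taking subsets. It contains $\emptyset$.

Suppose $Aij$ and $Ak$ belong to the family. The left side of (S3) is then $2|A|+3$, which forces $Aik$ or $Ajk$ to belong to it. For a nonempty family closed under subsets, this special case of the augmentation axiom implies the general case [21, Theorem 39.1].

The greedy algorithm gives (a). Part (b) follows from $|I|\le r_v(A)\le v(A)$, and (c) is immediate. ∎

## 3 Matroids built from diamonds

The goods will be divided into large blocks. A bundle of interest meets each block in nothing, in everything, or in a word of a code. This section shows that a function on such bundles extends to a matroid rank function, provided that different blocks interact submodularly.

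**Definition 3.** A *diamond* is a lattice consisting of a least element $\bot$, a greatest element $\top$, and at least two pairwise incomparable *atoms* between them. The *level* $\ell$ is $0$ at $\bot$, $1$ at an atom, and $2$ at $\top$.

A product of diamonds is ordered coordinatewise, and the level of a point is the sum of the levels of its coordinates. A *step* raises one coordinate by one level. A function on the product has *decreasing differences* if its change along a step in one coordinate does not increase when a step is taken in another coordinate.

Let $F$ have decreasing differences, and let $x\le x'$ be two assignments to a set of coordinates. Summing over steps shows that
$$F(x',u)-F(x,u)\ \text{ is nonincreasing in the remaining coordinates } u.\tag{1}$$
Decreasing differences are preserved by adding a function of one coordinate. They are also preserved by applying a nondecreasing map to one coordinate.

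The first lemma supplies the code for one block. It uses the power sum method of [10].

**Lemma 4.** *Given a diamond with $Q$ atoms and an integer $H\ge1$, one can construct, in time polynomial in $Q$ and $H$, a block of*
$$2h\le\log Q+O(H^2\log\log 4Q)$$
*goods and, for each atom $\alpha$, a subset $S(\alpha)$ of size $h$, such that $|S(\alpha)\setminus S(\beta)|\ge8H$ for $\alpha\ne\beta$.*

**Proof.** Let $b$ be the least even integer with $\binom b{b/2}\ge Q$, so $b\le\log Q+O(\log\log4Q)$. Start with goods $1,\ldots,b$, and give the atoms distinct subsets $B_\alpha$ of size $b/2$. Choose a prime $\pi$ with $b<\pi\le2b$. Write in binary the residues
$$\sum_{k\in B_\alpha}k^j \bmod \pi,\qquad 0\le j<16H.$$
For each of these $O(H\log b)$ digit positions, add two groups of $8H$ goods. Let $S(\alpha)$ consist of $B_\alpha$ and, for each position, the first or second group according to the digit.

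If $\alpha$ and $\beta$ differ in some digit, the claim is clear. Otherwise the difference of the indicator vectors of $B_\alpha$ and $B_\beta$ is annihilated modulo $\pi$ by a Vandermonde matrix with $16H$ rows. It therefore has more than $16H$ nonzero entries, and half of them lie in $B_\alpha\setminus B_\beta$. ∎

Now let $\phi$ be an integer valued function on a product of diamonds, with $|\phi|\le H$. Give each coordinate its own block from Lemma 4. In a block of size $2h$, let $S(\bot)$ be empty, let $S(\top)$ be the whole block, and set
$$c(\bot)=0,\qquad c(\alpha)=h-2H\ \text{ for atoms }\alpha,\qquad c(\top)=h.$$
Note that $h\ge8H$. For a point $u$ of the product, let $S(u)=\bigcup_jS(u_j)$ and $c(u)=\sum_jc(u_j)$. Writing $\bot$ also for the least point, define
$$R(u)=\phi(u)-\phi(\bot)+c(u),\qquad r(A)=\min_u\big\{R(u)+|A\setminus S(u)|\big\}.\tag{2}$$

**Lemma 5.**

(a) *The function $r$ is integer valued, $r(\emptyset)=0$, $r(k)=1$ for each good $k$, and adding a good increases $r$ by zero or one.*

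(b) *$r(S(u))=R(u)$ for every $u$. If $A$ agrees with $S(u)$ outside block $j$, the minimum in (2) can be restricted to points that agree with $u$ outside coordinate $j$.*

(c) *If $\phi$ has decreasing differences, then $r$ is a matroid rank function.*

**Proof.** We have $R(\bot)=0$ and $R(u)\ge4H$ for $u\ne\bot$. Part (a) follows from this and (2).

For distinct elements $s,s'$ of one diamond,
$$c(s')+|S(s)\setminus S(s')|\ge c(s)+2H.$$
This holds with equality if $s$ is an atom and $s'\in\{\bot,\top\}$. It follows from Lemma 4 if both are atoms, and from $h\ge8H$ if $s\in\{\bot,\top\}$. Suppose that $A$ meets block $j$ in $S(s)$. Since $\phi$ varies by at most $2H$, resetting coordinate $j$ to $s$ cannot increase the expression minimized in (2). This proves (b).

For (c), only submodularity remains. We first show that
$$R(u)+R(u')\ge R(u\vee u')+R(u\wedge u')+|S(u)\cap S(u')|-|S(u\wedge u')|.\tag{3}$$
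Consider the left side minus the right side, and separate the terms in $\phi$ from the others. A coordinate in which $u$ and $u'$ are comparable contributes zero to the others. A coordinate in which they are distinct atoms $\alpha,\beta$ contributes
$$2(h-2H)-h-|S(\alpha)\cap S(\beta)|=|S(\alpha)\setminus S(\beta)|-4H\ge4H.$$
If there is such a coordinate, (3) follows, because the four terms in $\phi$ total at least $-4H$. If there is none, apply (1) to the coordinates in which $u_j\le u'_j$. This shows that the terms in $\phi$ have a nonnegative total.

Let $u$ and $u'$ attain the minimum in (2) for $A$ and $B$. Counting each good separately gives
$$\begin{aligned}|A\setminus S(u)|+|B\setminus S(u')|
&\ge|(A\cup B)\setminus(S(u)\cup S(u'))|+|(A\cap B)\setminus(S(u)\cap S(u'))|\\
&\ge|(A\cup B)\setminus S(u\vee u')|+|(A\cap B)\setminus S(u\wedge u')|\\
&\qquad-|S(u)\cap S(u')|+|S(u\wedge u')|.\end{aligned}$$
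Adding (3) yields $r(A)+r(B)\ge r(A\cup B)+r(A\cap B)$. ∎

## 4 Embedding arrays in substitute valuations

**Definition 6.** Let $t\ge5$, $Q\ge2$ and $d\ge1$. An *array* is a map from the set of *addresses* $[Q]^t$ to $\{0,1\}^d$. A *line in direction $i$* consists of $Q$ addresses that agree outside coordinate $i$.

A *line system* consists of Boolean circuits $\Gamma_1,\ldots,\Gamma_t$, each with $dQ$ inputs, built from two-input AND gates and NOT gates. Its *size* $N$ is the total number of inputs and gates. An array is a *solution* if, for each $i$, the circuit $\Gamma_i$ accepts the contents of every line in direction $i$.

An array has $Q^t$ entries, which can be far more than $N$.

**Proposition 7.** *From a line system of size $N$ one can construct, in time $N^{O(1)}$, a record on $K$ goods, where*
$$t\log Q\le K\le t\log Q+O(\log N+t^7\log\log N).$$
*There is also a decoder that computes any specified bit of an array from at most $2K$ values of a valuation. They have the following properties.*

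(a) *Every solution is decoded from some $v\in\mathcal M_K$ that fits the record.*

(b) *The array decoded from any $v\in\mathcal S_K$ that fits the record is a solution.*

*The record consists of conditions $v(I)=v(A)=|I|$ with $I\subset A$, including the condition $v(k)=1$ for each good $k$.*

The proof requires a way to impose exponentially many identities by fixing a few values, and this is described first.

### 4.1 Linked families

Let $P$ be the product of $t+2$ diamonds, each with atom set $[Q]$. A *linked family* consists of integer valued functions $F_m$ on $P$, called *members*, and a list of *links*. The members are bounded in absolute value by an integer $H_0$. A link is an identity
$$F_m(\alpha,u)=F_{m'}(\alpha',u)+\kappa\qquad\text{for all }u.\tag{4}$$
Here $m\ne m'$ are the *ends* of the link, and $\kappa$ is a constant. The tuples $\alpha,\alpha'$ assign values to the same set $J$ of one or two coordinates, and $u$ ranges over the other coordinates.

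We combine the family into one function. For a link $\lambda$ as in (4), and $u\in P$, put
$$G_\lambda(u)=F_m(\alpha,u_{-J}),\qquad W_{m\lambda}(u)=F_m(u_J\vee\alpha,\,u_{-J})-4H_0\,\ell(u_J).$$
Define $W_{m'\lambda}$ in the same way from $F_{m'}$ and $\alpha'$. These functions are bounded by $17H_0$. Let $M=34H_0$.

Introduce two *control* diamonds. The atoms of the first are the members, and the atoms of the second are the links. For each pair $(z_1,z_2)$ of control values, define a function on $P$ by
$$\Phi_{\bot\bot}=M\ell,\qquad\Phi_{m\bot}=F_m,\qquad\Phi_{\bot\lambda}=G_\lambda,\qquad\Phi_{m\lambda}=W_{m\lambda}\ \text{ if $m$ is an end of }\lambda,$$
and $\Phi_{z_1z_2}=-M\ell$ in all other cases. These are bounded by $B=2(t+2)M$. Finally, set
$$\phi(z_1,z_2,u)=\Phi_{z_1z_2}(u)-4B\,\ell(z_1)\ell(z_2).\tag{5}$$
Then $\phi(m,\bot,u)=F_m(u)$, and $|\phi|\le H$ with $H=17B=O(tH_0)$.

For each link $\lambda$ and each of its ends $m$, with assignment $\alpha$, consider the four points
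$$(m,\bot,\alpha,u),\qquad(m,\lambda,\alpha,u),\qquad(m,\lambda,\bot,u),\qquad(\bot,\lambda,\bot,u).\tag{6}$$
The third entry gives the coordinates in $J$. Call these points *marked* when $u$ is all $\bot$ or all $\top$. There are at most sixteen marked points per link.

**Lemma 8.**

(a) *If all members have decreasing differences, so does $\phi$.*

(b) *Whether or not they do, suppose $g$ has decreasing differences and agrees with $\phi$ at the marked points. Then the functions $g(m,\bot,\cdot)$ satisfy all the links, with the same constants.*

**Proof.** (a) Each $\Phi_{z_1z_2}$ has decreasing differences, by the observations following (1). For the two control coordinates, the last term of (5) contributes $-4B$ to each second difference, and the other term contributes at most $4B$.

It remains to compare a control coordinate with a coordinate of $P$. Write $F\succeq G$ if $F-G$ is nondecreasing on $P$. We must show that a step in a control coordinate lowers $\Phi$ in this order. Every $F_m$, $G_\lambda$ and $W_{m\lambda}$ changes by at most $M$ along a step, so each lies between $M\ell$ and $-M\ell$ in the order. The only remaining cases are
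$$F_m\succeq W_{m\lambda},\qquad G_\lambda\succeq W_{m\lambda},$$
for an end $m$ of $\lambda$ with assignment $\alpha$. By (4), $G_\lambda(u)$ differs from $F_m(\alpha,u_{-J})$ by a constant, whichever end $m$ is.

Along a step outside $J$, both comparisons follow from (1), since $u_J\vee\alpha$ is at least $u_J$ and at least $\alpha$. Along a step in $J$, the change in $W_{m\lambda}$ is at most $-2H_0$. The changes in $F_m$ and $G_\lambda$ are at least $-2H_0$.

(b) At each point in (6), $\phi$ equals $F_m(\alpha,u)$ plus a constant. So the difference of $\phi$ between two consecutive points does not depend on $u$. Consecutive points are comparable, so by (1) the corresponding difference of $g$ is monotone in $u$. It equals the difference of $\phi$ at the least and greatest $u$, and hence at every $u$.

Thus, for each $u$, the function $g-\phi$ has the same value at all four points. The fourth point is common to the two ends. Therefore $g-\phi$ has the same value at $(m,\bot,\alpha,u)$ and $(m',\bot,\alpha',u)$, and the link holds for $g$. ∎

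### 4.2 Proof of Proposition 7

*Step 1: replace the circuits by inequalities.* A *register* is an integer valued function $y_\rho$ on addresses. Use $d$ registers for the bits of the array, one register for each gate, and a reference register $y_0$.

A *slot* is a pair $(\rho,\alpha)$ with $\alpha\in[Q]$. On a line in direction $i$, its value is the value of $y_\rho$ at the address whose $i$th coordinate is $\alpha$. A *rule* specifies a direction, four slots, and $\gamma\in\{-1,0,1\}$. It requires the values of the slots to satisfy
$$x_1+x_2\le x_3+x_4+\gamma\tag{7}$$
on every line in that direction.

First impose $x+x\le x'+x'$ for every direction and every two slots $x,x'$ of $y_0$. These rules force $y_0$ to be constant. Subtracting a constant from all registers preserves (7), so we may regard $y_0$ as zero and use its slots to fill unused places in (7).

Next impose $0\le x\le1$ on every slot, in direction $1$. The inputs of $\Gamma_i$ are slots of the array registers. Represent each gate of $\Gamma_i$ by the slot of its register with $\alpha=1$, and impose these rules in direction $i$:

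- For $x=x'\wedge x''$, require $x\le x'$, $x\le x''$ and $x'+x''\le x+1$.
- For $x=\neg x'$, require $x+x'\le1$ and $0\le x+x'-1$.
- For the output $x$, require $0\le x-1$.

There are $O(N^2)$ rules. Every solution of the line system extends to $\{0,1\}$ valued registers that satisfy the rules, with $y_0=0$. Conversely, if integer valued registers satisfy the rules, then the differences $y_\rho-y_0$ for the array registers form a solution.

*Step 2: form a linked family.* Let the registers have arbitrary values in $\{0,1\}$. Call the first $t$ coordinates of $P$ the *address coordinates*. Extend $y_\rho$ to $P$ by ignoring the last two coordinates and using the value zero unless all address coordinates are atoms. For each register there is a member
$$Z_\rho(u)=y_\rho(u)-\big(\ell(u_1)+\cdots+\ell(u_t)\big)^2 .$$

Each rule has its own additional members. Suppose the rule has direction $i$, slots $(\rho_j,\alpha_j)$ for $1\le j\le4$, and constant $\gamma$. Let $Y_j(u)$ be $Z_{\rho_j}(u)$ with $u_i$ replaced by $\alpha_j$. Among the address coordinates other than $i$, let $s(u)$ be the sum of the levels and $\nu(u)$ the number that are not atoms. Put
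$$f_1=Y_1+4s,\qquad f_2=Y_2,\qquad f_3=Y_3+2s+\nu+\gamma,\qquad f_4=Y_4+2s.$$
Each $f_j-Y_j$ is a sum of $t-1$ functions of one address coordinate, none depending on the registers. Adding them one at a time gives a sequence of functions from $Y_j$ to $f_j$. Make every term of the four sequences a separate member.

The last member for the rule is
$$E(u)=\begin{cases}f_1(u)&u_{t+1}=\bot,\ u_{t+2}=\bot,\\ f_2(u)&u_{t+1}\ne\bot,\ u_{t+2}\ne\bot,\\ f_3(u)&u_{t+1}\ne\bot,\ u_{t+2}=\bot,\\ f_4(u)&u_{t+1}=\bot,\ u_{t+2}\ne\bot.\end{cases}$$
There are three kinds of links:

- $Z_{\rho_j}$ at $u_i=\alpha_j$ equals $Y_j$ at $u_i=\bot$.
- Consecutive terms of a sequence differ by a function of one coordinate. This gives one link for each of the $Q+2$ values of that coordinate.
- The member $f_j$ at $(u_{t+1},u_{t+2})=(\bot,\bot)$ equals $E$ at $(\bot,\bot)$, $(\top,\top)$, $(\top,\bot)$ or $(\bot,\top)$, for $j=1,2,3,4$ respectively.

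The links and their constants do not depend on the registers. There are $N^{O(1)}$ members and links, and we can take $H_0=5t^2$. Let $\phi$ be given by (5), so $H=O(t^3)$. Let $R$ and $r$ be given by (2).

The number of goods follows from Lemma 4. Each of the $t$ address blocks has between $\log Q$ and $\log Q+O(t^6\log\log N)$ goods. Each of the other four blocks has $O(\log N+t^6\log\log N)$.

*Step 3: define the record.* Any value $\phi(z_1,z_2,u)$ involves the registers only at a point obtained from $u$ by changing at most two address coordinates. These are the direction of a rule and a coordinate of a link. Since $t\ge5$, the function $\phi$ does not depend on the registers at points having at most two atoms among their address coordinates. A marked point has at most one.

Order the goods block by block, and let $w$ be a marked point. By Lemma 5(b), the value of $r$ on an initial segment of $S(w)$ is a minimum over points that agree with $w$ before some coordinate and equal $\bot$ after it. Such points have at most two atoms among their address coordinates. So these values of $r$ do not depend on the registers. They can be computed in time $N^{O(1)}$ by setting all registers to zero.

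Let $I_w$ consist of the goods at which $r$ increases as $S(w)$ is listed in order. By Lemma 5(a,b), $|I_w|=R(w)$. The record requires $v(k)=1$ for every good, and
$$v(I_w)=v(S(w))=|I_w|\qquad\text{for every marked point }w.$$

For an address $a$, let $w_{\rho,a}$ be the point with control values $(Z_\rho,\bot)$, address coordinates $a$, and last two coordinates $\bot$. The decoder returns
$$r_v(S(w_{\rho,a}))-r_v(S(w_{0,a}))\tag{8}$$
as bit $\rho$ at address $a$. By Lemma 2, this takes at most $2K$ values of $v$.

*Step 4: proof of (a).* Extend a solution to registers as in Step 1. We check that all members have decreasing differences.

Consider the four points formed by steps in two different address coordinates. At most one of them has all its address coordinates equal to atoms. The quadratic term of $Z_\rho$ has second difference $-2$, and $y_\rho$ changes this by at most one. So $Z_\rho$ has decreasing differences. The same then holds for every term of each sequence from $Y_j$ to $f_j$.

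For $E$, the condition on the last two coordinates is $f_3+f_4\ge f_1+f_2$. When $\nu=0$, this is rule (7). When $\nu\ge1$, the register terms vanish, and it reduces to $\nu+\gamma\ge0$.

The remaining conditions on $E$ are $f_1\succeq f_3\succeq f_2$ and $f_1\succeq f_4\succeq f_2$. Up to a constant, each of these four differences is $2s$, plus a difference of two register terms, plus $0$ or $\pm\nu$. A step in an address coordinate other than $i$ raises $2s$ by two and changes $\nu$ by one. It changes the difference of register terms by at most one, since both terms vanish at one end of the step. Other steps change nothing. So the conditions hold.

By Lemmas 8(a) and 5(c), $r\in\mathcal M_K$. Each $I_w$ is the greedy basis of $S(w)$, so $r$ fits the record. For $v=r$, expression (8) equals $Z_\rho-Z_0$ at $a$, which is $y_\rho(a)$.

*Step 5: proof of (b).* Suppose $v\in\mathcal S_K$ fits the record. Take $\phi$ with all registers zero, and define
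$$g(w)=r_v(S(w))-c(w)+\phi(\bot).$$
This function is integer valued. It has decreasing differences because $r_v$ is submodular and the blocks are disjoint. By Lemma 2(b), it agrees with $\phi$ at the marked points. By Lemma 8(b), the functions $g_m=g(m,\bot,\cdot)$ satisfy every link.

Set $\hat y_\rho(a)=g(w_{\rho,a})$. Fix a rule with direction $i$ and a line in that direction. Let $\hat x_1,\ldots,\hat x_4$ be the values of its slots in the registers $\hat y$.

Evaluate $g_E$ with coordinate $i$ equal to $\bot$ and the other address coordinates given by the line, so that $s=t-1$ and $\nu=0$. Following the links from $Z_{\rho_j}$ to $E$ shows that its values at $(\bot,\bot)$, $(\top,\top)$, $(\top,\bot)$ and $(\bot,\top)$ in the last two coordinates are
$$\hat x_1+4s,\qquad\hat x_2,\qquad\hat x_3+2s+\gamma,\qquad\hat x_4+2s.$$
By (1), the first two have sum at most that of the last two. This is (7).

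So the integer valued registers $\hat y$ satisfy all rules. Expression (8) equals $\hat y_\rho(a)-\hat y_0(a)$, and by Step 1 the decoded array is a solution. ∎

## 5 Presentation of substitute valuations

For a presentation algorithm to serve as a generator, every list must yield a substitute valuation. This is included in the following definition.

**Definition 9.** A *presentation* on $K$ goods is a map $x\mapsto v_x$ from $\{0,1\}^n$ into $\mathcal S_K$, for some $n$, whose range contains $\mathcal M_K$. It has *read cost* at most $q$ if, for each bundle $A$, the value $v_x(A)$ can be determined by reading at most $q$ bits of $x$. The bits may be chosen adaptively, and the computation is unrestricted.

Read cost $O(2^K\log K)$ is achievable. Interpret $x$ as a table of integers, read all of it, and substitute the zero valuation if the table is not in $\mathcal S_K$. This is nearly optimal.

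**Proposition 10.** *For every $\epsilon>0$ and all sufficiently large $K$, every presentation on $K$ goods has read cost at least $2^{(1-\epsilon)K}$.*

**Proof.** Fix $t\ge5$, and let $Q=2^b$ be large. By the Gilbert–Varshamov bound, there is a binary linear code of length $Q$, dimension at least $Q/2$, and minimum distance at least $Q/10$. Take $d=1$, and let each $\Gamma_i$ test membership in this code, so $N=O(tQ^2)$.

The solutions form the $t$-fold product code. It has dimension at least $(Q/2)^t$, and distinct words differ in at least a fraction $10^{-t}$ of the addresses. See [16] for these facts about codes.

By Proposition 7 there is an absolute constant $C\geq 1$ such that, for large $b$, the record uses at most $(t+C)b$ goods and lists at most $2^{Cb}$ bundles. Given $K$, take $b=\lfloor K/(t+C)\rfloor$ and ignore the unused goods. Restricting a presentation to fewer goods gives another presentation, without increasing its read cost.

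Suppose the read cost is $q$. For a codeword $y$, let $U_y$ be the set of lists $x$ for which $v_x$ fits the record and decodes to $y$. These sets are disjoint. They are nonempty by Proposition 7(a).

Fix $x\in U_y$. We count the bits whose reversal takes $x$ out of $U_y$. At most $2^{Cb}q$ bits are read in evaluating the bundles of the record. If any other bit is reversed, the new valuation still fits the record. By Proposition 7(b), it decodes to a codeword.

If that codeword differs from $y$, then the reversed bit is read, on input $x$, in decoding at least a fraction $10^{-t}$ of the addresses. Decoding one address reads at most $2Kq$ bits. So there are at most $2K10^tq$ such bits. Altogether, every point of $U_y$ has at least $n-\sigma$ neighbors in $U_y$, where
$$\sigma=(2^{Cb}+2K10^t)\,q.$$

A nonempty subset of the cube in which every point has at least $k$ neighbors has at least $2^k$ points. To see this, split it along a coordinate on which it is not constant, and apply induction to both parts. Hence $|U_y|\ge2^{n-\sigma}$, and there are at most $2^\sigma$ codewords.

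It follows that $\sigma\ge(Q/2)^t$. For large $K$ we have $2K10^t\le 2^{Cb}$, and so
$$\log q\ge(t-C)b-t-1\ge\frac{t-C}{t+C}\,K-O(t).$$
Choosing $t$ large in terms of $\epsilon$ completes the proof. ∎

**Remark 11.** If the list consists of numbers with $\beta$ bits each, at least $2^{(1-\epsilon)K}/\beta$ of them must be read for some list and some bundle. Thus, at any subexponential precision, the bound that [12] gives for the length of the list also holds for the part used in a single evaluation.

## 6 Consistency and generation on demand

A generator that remembers its answers need not correspond to a presentation of small read cost. To treat such generators, we encode computations as line systems.

**Lemma 12.** *Fix a nondeterministic multitape Turing machine that halts within $2^n$ steps on inputs of length $n$. Given such an input, an integer $t\ge5$, and a power of two $Q$ with $Q^t>2^n$, one can construct in time $(tQ)^{O(1)}$ a line system on $[Q]^t$ that has a solution if and only if the machine accepts.*

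**Proof.** Let $T=Q^t$, and identify the addresses with $0,\ldots,T-1$. Take the tapes to be one-way infinite, and let the machine idle after halting. A *cell* is either a tape square with position less than $T$, or one special cell holding the state and head positions. A *token* is a triple consisting of a cell, a content, and a time stamp.

The array entry at address $j$ stores $j$, whose $i$th digit is checked by $\Gamma_i$. It also describes step $j$ of the machine, and it *takes* and *gives* the following tokens.

- For the special cell and each scanned square, it takes a token with the old content and a stamp at most $j$. It gives a token with the new content and stamp $j+1$.
- For square $j$ of each tape, it gives a token with the initial content and stamp $0$. It takes a final token for that square, with arbitrary content and stamp.
- If $j=0$, it likewise gives an initial token and takes a final token for the special cell. The final token must show an accepting state. Other entries give and take a dummy token instead.

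These conditions, and the legality of the step described, involve one entry at a time. The circuit $\Gamma_1$ checks them, with the input of the machine built in.

We also require the multiset of tokens given to equal the multiset taken. An accepting computation meets this requirement. Conversely, suppose it is met, and consider the accesses to one cell in order of time. The stamps force the first access to take the initial token. Inductively, each later access takes the token given by the preceding access. The final token is the one left over. So the entries describe an accepting computation.

It remains to express the multiset equality by line checks. Each entry gives and takes the same constant number $k$ of tokens. Equality means that a permutation of $[Q]^t\times[k]$ carries one arrangement of tokens to the other.

Every permutation of a product of two finite sets is a composition of three permutations, which change only the first, only the second, and only the first coordinate, respectively [3]. By induction, our permutation is a composition of $2t-1$ permutations that move tokens within lines, in directions $1,2,\ldots,t,\ldots,2,1$.

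Store the intermediate arrangements in the array. For each stage in direction $i$, let $\Gamma_i$ check that the line holds the same multiset of tokens before and after the stage. An entry has $O(t\log T)$ bits, and the circuits have size $(tQ)^{O(1)}$. ∎

Proposition 1 tests a complete table in time polynomial in its length. The situation for a partial table is very different. Bundles in the input are written as binary strings of length $K$.

**Proposition 13.** *Each of the following problems is NEXP-complete.*

(a) *Decide whether a record is fit by some $v\in\mathcal S_K$.*

(b) *Decide whether a record is fit by some $v\in\mathcal M_K$.*

(c) *Given pairs $(p,A)$, decide whether some $v\in\mathcal S_K$ has $A\in D(p)$ for every pair.*

*Problem (c) remains complete if all prices are zero or one.*

**Proof.** For membership in (a) and (c), guess which term attains the maximum in each instance of (S3). What remains is a linear feasibility problem of exponential size. For (b), guess the table.

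For hardness, take an NEXP-complete language which, after padding, is accepted in $2^n$ steps. Apply Lemma 12 with $Q=2$ and $t=n+5$, followed by Proposition 7. The resulting record is constructed in polynomial time. If the input is accepted, a member of $\mathcal M_K$ fits it. Otherwise no member of $\mathcal S_K$ does. This proves (a) and (b).

For (c), let $\mathbf 1$ be the vector of unit prices. Let $p_A$ be zero on $A$ and one elsewhere. Use the pair $(\mathbf 1,\emptyset)$, and replace each condition $v(I)=v(A)=|I|$ of the record by the pairs $(\mathbf 1,I)$ and $(p_A,I)$.

A matroid rank function $r$ that fits the record has these demands, because every bundle $A'$ satisfies
$$r(A')-|A'|\le0,\qquad r(A')-|A'\setminus A|\le r(A)=|I|.$$
Conversely, suppose $v\in\mathcal S_K$ has these demands. Indifference between $\emptyset$ and $I$ at unit prices gives $v(I)=|I|$. The condition $I\in D(p_A)$ gives $v(A)\le v(I)$, and monotonicity gives equality. So $v$ fits the record. ∎

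**Definition 14.** A *generator* is a randomized algorithm that is given $K$ and then answers a sequence of value queries, retaining its memory between queries. It is *sound* if, in every run, its answers agree with some member of $\mathcal S_K$. It is *complete* if, for every $v\in\mathcal M_K$ and every sequence of queries, its answers agree with $v$ with positive probability.

Running time means worst case time, including preprocessing, on a random access machine with logarithmic cost. Drawing a random table and testing it by Proposition 1, with the zero valuation as a default, gives a sound and complete generator whose setup takes time $2^KK^{O(1)}$.

**Proposition 15.** *Let $\epsilon>0$. No sound and complete generator can, for all sufficiently large $K$, answer every sequence of at most $2^{\epsilon K}$ queries in total time $2^{(1-\epsilon)K}$.*

**Proof.** We may assume $\epsilon<1/2$. By the nondeterministic time hierarchy theorem [22], some language is accepted in nondeterministic time $2^n$ but not in nondeterministic time $O(2^{(1-\epsilon/2)n})$. Fix a machine for this language.

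Apply Lemma 12 with a large constant $t$ and $Q=2^{\lfloor n/t\rfloor+1}$, followed by Proposition 7. There is a constant $C$, independent of $t$, such that for large $n$ the record is constructed in time $2^{Cn/t}$ and
$$n\le K\le(1+C/t)n.$$
Choose $t$ so that $C/t\le\epsilon/4$. The record then lists at most $2^{\epsilon K}$ bundles.

Suppose the generator exists. Construct the record, query its bundles, and guess the random choices of the generator. Accept if all answers match the record. By soundness and Proposition 7(b), only inputs in the language are accepted. By completeness and Proposition 7(a), every input in the language is accepted on some run.

This procedure takes time $2^{(1-3\epsilon/4)n}n^{O(1)}$. A nondeterministic Turing machine can simulate it with polylogarithmic overhead [11]. This contradicts the choice of the language. ∎

## 7 Discussion

A simulator of substitute valuations cannot be at once sound, complete, and substantially faster than tabulation. Assignment valuations and speckled valuations give up completeness, while the algorithm of [12] pays for the full table. Propositions 10 and 15 show that a choice of this kind is unavoidable. Beyond having many degrees of freedom, substitute valuations can have those degrees of freedom bound together, so that changing one stored bit forces a fixed fraction of the others to change.

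The results have limits. They concern worst case cost and exact values, and Proposition 10 concerns lists of finite precision. They do not rule out a fast sound generator whose outputs come close to every substitute valuation. Nor do they determine the leading constant in the dimension of $\mathcal S_K$.

The demand data in Proposition 13 use ties between optimal bundles. It would be useful to know the complexity when each observed bundle must be the unique optimum. It would also be useful to identify broad, economically natural subclasses, containing both the assignment and the speckled valuations, that can be presented with polynomial read cost.
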